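\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\DeclareMathOperator{\lva}{lva}
\DeclareMathOperator{\vt}{vt}

\title{Few Lines and Few Planes by Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Chaplick, Fleszar, Lipp, Ravsky, Verbitsky, and Wolff proved that
  some planar graphs on $n$ vertices need $\Omega(n)$ lines to cover a
  straight-line crossing-free drawing in 2D, while $O(n^{2/3})$ lines
  are enough in~3D.  We simplify the proof of this theorem, and we
  unify two further constructions of theirs.
  \begin{itemize}
  \item We get the 3D drawing by sliding one fixed triangle along a
    path in the cubic grid.  Turns of the path need no special
    treatment.  The 2D lower bound follows directly from the
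    non-planarity of~$K_{3,3}$.
  \item We derive their characterizations of the numbers of lines and
    of planes that cover the vertices of a 3D drawing, including the
    grid sizes, from a single explicit construction.  For planes, our
    bound on the grid size is sharper.
  \end{itemize}
\end{abstract}

\section{Introduction}

A planar graph does not need a third dimension in order to avoid
crossings.  Can it still profit from one if all edges have to lie on a
small number of lines?  Think of many triangles, each drawn inside the
previous one.  In the plane, no two of their sides are collinear.  In
space, the triangles can be put next to each other so that they share
lines.  The difficulty is to keep consecutive triangles connected
without creating crossings.

Throughout, a \emph{drawing} maps vertices to distinct points and edges
to straight-line segments such that the interior of an edge meets no
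vertex and no other edge.  The following parameters are due to Chaplick
et al.~\cite{CFLRVW}.

\begin{definition}\rm
  For $1\le l<d$, let $\rho^l_d(G)$ be the least number of
  $l$-dimensional affine subspaces of~$\reals^d$ that cover some
  drawing of the graph~$G$.  If only the vertices have to be covered,
  we write $\pi^l_d(G)$.  If, in addition, the subspaces have to be
  parallel, we write $\bar\pi^l_d(G)$.
\end{definition}

\paragraph{Related work.}

Chaplick et al.\ prove many results on these parameters.  We take as
their main theorem the one that they single out in their abstract, the
gap between 2D and 3D \cite[Section~3.2]{CFLRVW}.  It says that
(a)~infinitely many planar graphs of bounded degree and bounded
treewidth have linear $\rho^1_2$-value, and that (b)~infinitely many
planar graphs satisfy both $\rho^1_2(G)=\Omega(n)$ and
$\rho^1_3(G)=O(n^{2/3})$.

Their example is the nested-triangles graph $C_3\times P_k$.  For the
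lower bound, they use 3-connectivity and Whitney's theorem.  For the
upper bound, they first draw $C_4\times P_k$.  They arrange the squares
in vertical stacks inside a cubic grid, and they link neighboring
stacks by rotating and shifting squares near the ends.  These bends are
specified by a figure, and their lines are counted separately.  Then
they indicate how to adapt stacks and bends to triangles.  We are not
aware of a different proof.  (Our comparisons refer to the arXiv
version of~\cite{CFLRVW}.)

Chaplick et al.\ also characterize $\pi^1_3$ and $\pi^2_3$
combinatorially \cite[Section~2.1]{CFLRVW}.  For lines, they rely on a
construction of Pach et al.~\cite{PTT}, which works modulo a prime
supplied by Bertrand's postulate.  For planes, they give a separate
probabilistic argument that involves the asymptotic number of Farey
fractions.

Among later work, Eppstein~\cite{Eppstein} and Biedl et
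al.~\cite{BFMW} study~$\pi^1_2$.  Okamoto et al.~\cite{ORW} compare 2D
and 3D when segments are counted instead of lines.

\paragraph{Our contribution.}

First, and mainly, we give a simpler proof of the gap theorem
(Theorem~\ref{thm:gap}).  From Chaplick et al.\ we keep the graph and
the idea of winding it through a cube of linear volume.  We dispense
with the auxiliary graph, the stacks, and the bends: each vertex is the
sum of a point on a grid path and a corner of a fixed triangle.  Adding
drawings of the factors is a standard way to draw a Cartesian product,
known from unit-distance graphs~\cite{CDMW,HP}.  Our observation is
that, for a suitably tilted triangle, the sum is crossing-free for
\emph{every} grid path.  In the lower bound, we replace Whitney's
theorem by the familiar $K_{3,3}$ argument for separating triangles.

Second, we show that translations also yield both characterizations
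(Theorems~\ref{thm:lines} and~\ref{thm:planes}).  The argument of Pach
et al.\ for lines is already short; the gain here is that one lemma,
without primes or random choices, handles planes as well.  For graphs
without isolated vertices, it improves the grid for $r$ planes from
$r\times O(m^2)\times O(m^2)$ to $r\times O(n^2)\times O(nm)$.  This
part is independent of the first.  The lemma is proved in
Appendix~\ref{app:stack}.

\paragraph{Notation.}

The graph under consideration has $n$ vertices and $m$ edges.  We write
$P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and $\times$
for the Cartesian product.  Vertices and edges are identified with
their images in a drawing.  The translate of a set~$S$ by a vector~$a$
is $S+a$.

\section{Placing the Edges of a Planar Graph on Few Lines
  ($\rho^1_2$ and $\rho^1_3$)}
\label{sec:gap}

The graph $T_k=C_3\times P_k$ has $n=3k$ vertices $v_{i,j}$, where
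$1\le i\le3$ and $1\le j\le k$.  It consists of the triangles
$Q_j=v_{1,j}v_{2,j}v_{3,j}$ and the three paths
$v_{i,1}v_{i,2}\dots v_{i,k}$.  Drawing the triangles concentrically
shows that $T_k$ is planar.  Its maximum degree is at most~4, so
$\rho^1_2(T_k)\le m\le 2n$.  If we give $v_{i,j}$ the number $3j+i$,
then the numbers of adjacent vertices differ by at most~3.  Hence the
sets of four consecutive vertices form a path decomposition, and the
treewidth is at most~3.  Both parts of the gap theorem are therefore
contained in the following statement.

\begin{theorem}[cf.~\cite{CFLRVW}]\label{thm:gap}
  For every $k\ge2$ and $n=3k$,
  \begin{enumerate}[(a)]
  \item $\rho^1_2(T_k)\ge n/2$, and
  \item $\rho^1_3(T_k)\le 21\lceil k^{1/3}\rceil^2=O(n^{2/3})$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) Fix a drawing of $T_k$ in the plane.  The triangles have $n$
  sides in total, and no line contains two sides of one triangle.  So
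  it is enough to show that no line~$\ell$ contains sides of three
  triangles $Q_h$, $Q_j$, $Q_l$ with $h<j<l$.

  Suppose that $\ell$ does.  Let $A$ and $B$ be the subgraphs induced
  by the triangles before and after~$Q_j$, respectively.  Each is
  connected, is disjoint from~$Q_j$, and has a vertex on~$\ell$.  As
  $\ell$ misses the interior of~$Q_j$, both lie outside~$Q_j$.  Thus
  the interior of~$Q_j$ is empty, and we can put a new vertex there and
  join it to the three corners.  Contracting $A$ and $B$ to one vertex
  each now gives a planar graph that contains~$K_{3,3}$, a
  contradiction.

  \smallskip
  (b) Let $s=\lceil k^{1/3}\rceil$, and let
  $\Gamma=\{0,3,\dots,3(s-1)\}^3$ be the cubic grid with $s^3\ge k$
  points and spacing~3.  Take any path $S=p_1p_2\dots p_k$ along the
  edges of this grid, for example, by going back and forth through the
  rows, layer after layer.  Let $Q$ be the triangle with corners
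  \[
    a_1=(0,1,2),\qquad a_2=(1,2,0),\qquad a_3=(2,0,1).
  \]
  We place $v_{i,j}$ at $p_j+a_i$.  Then the $k$ triangles of~$T_k$ are
  drawn as $Q+p_j$, and its three paths are drawn as $S+a_i$.  None of
  these pieces crosses itself.  Since $S$ runs along grid lines, every
  point of $S+a_i$ is congruent to~$a_i$ modulo~3 in at least two
  coordinates.  We check the three kinds of pairs.
  \begin{itemize}
  \item Two triangles are disjoint because the cubes $[0,2]^3+p_j$ are
    disjoint.
  \item Two paths are disjoint.  Otherwise some coordinate of a common
    point would be congruent to that coordinate of two different
    corners of~$Q$.  But the corners differ modulo~3 in every
    coordinate.
  \item Suppose that the path $S+a_i$ contains $q+p_j$, where $q\in Q$.
    Then $q$ is congruent to~$a_i$ in two coordinates.  As both points
    lie in $[0,2]^3$, these coordinates are equal.  As both have
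    coordinate sum~3, we get $q=a_i$.  So the path meets the triangle
    only in their common vertex~$v_{i,j}$.
  \end{itemize}
  Hence we have a drawing of~$T_k$.

  Each of the three paths lies on the $3s^2$ axis-parallel lines of a
  translate of~$\Gamma$.  The translates of the side $a_1a_2$ lie on
  lines of direction $d=(1,1,-2)$ that meet $\Gamma+a_1$.  Each such
  line contains a point $p+a_1$ with $p\in\Gamma$ and
  $p+3d\notin\Gamma$, and there are at most $(1+1+2)s^2$ such points.
  The same count applies to the other two sides, whose directions are
  permutations of~$d$.  Altogether, $3\cdot3s^2+3\cdot4s^2=21s^2$ lines
  cover the drawing.  \qed
\end{proof}

\section{Placing the Vertices of Any Graph on Few Lines or Planes
  ($\pi^1_3$ and $\pi^2_3$)}
\label{sec:vertices}

As in~\cite{CFLRVW}, we draw the classes of a vertex partition in
parallel planes.  As in~\cite{PTT}, the $i$-th class runs in direction
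$(1,i)$, in our case possibly only approximately.  We translate the
classes so that they imitate points on the moment curve $(t,t^2,t^3)$,
the classical tool for drawing graphs in~3D~\cite{CELR}.  For an
integer~$i$, let $J_i=[i-\frac12,i+\frac12)$.

\begin{lemma}\label{lem:stack}
  Let $V_1,\dots,V_r$ be a partition of $V(G)$, and let $w_1,\dots,w_r$
  be positive integers.  Suppose that each $G[V_i]$ has a
  drawing~$\delta_i$ with vertices in~$\ints^2$ such that one vertex is
  the origin, all $x$-coordinates are in $[0,w_i)$, and the line
  through any two vertices has its slope in~$J_i$.  Set
  \[
    d_j=2(w_{j-1}+2w_j+w_{j+1})\quad(1<j<r),\qquad
    t_i=\sum_{i<j<r}(j-i)\,d_j\cdot(1,j).
  \]
  Then placing $\delta_i+t_i$ in the plane $z=i$, for each~$i$, yields
  a drawing of~$G$.  Its vertices satisfy
  \[
    0\le x<4\sum_{h=1}^r(2h-1)w_h
    \qquad\text{and}\qquad
    0\le y<4\sum_{h=1}^r(h+1)(2h-1)w_h .
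  \]
\end{lemma}

Let $\lva(G)$, the \emph{linear vertex arboricity}, be the least number
of classes in a partition of~$V(G)$ where each class induces a disjoint
union of paths.  The \emph{vertex thickness} $\vt(G)$ is defined in the
same way, with planar graphs in place of unions of paths.  Collinear
vertices of a drawing induce a disjoint union of paths, and coplanar
vertices induce a planar graph.  Thus $\lva(G)\le\pi^1_3(G)$ and
$\vt(G)\le\pi^2_3(G)\le\bar\pi^2_3(G)$, and in the next two proofs we
only have to construct drawings.  We write $n_i=|V_i|$.

\begin{theorem}[cf.~\cite{CFLRVW}]\label{thm:lines}
  Let $G$ be a graph, and let $r=\lva(G)$.  Then $\pi^1_3(G)=r$, and
  this value is attained on an integer grid of size
  $r\times4rn\times4r^2n$.
\end{theorem}

\begin{proof}
  Take an optimal partition with $n_1\ge\dots\ge n_r$.  Lay out the
  paths of $G[V_i]$ one after the other on the points $(a,ia)$,
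  $a=0,\dots,n_i-1$, and apply Lemma~\ref{lem:stack} with $w_i=n_i$.
  Each class is collinear.  Since
  $\sum_h(2h-1)n_h=\sum_{i,j}\min\{n_i,n_j\}\le rn$, we have
  $0\le x<4rn$.  Each position $(x,y)$ is a non-negative combination of
  vectors $(1,j)$ with $1\le j\le r$, so $0\le y\le rx<4r^2n$.  \qed
\end{proof}

\begin{theorem}[cf.~\cite{CFLRVW}]\label{thm:planes}
  Let $G$ be a graph, and let $r=\vt(G)$.  Then
  $\pi^2_3(G)=\bar\pi^2_3(G)=r$, and this value is attained on an
  integer grid of size $r\times O(n^2)\times O(n(n+m))$.
\end{theorem}

If $G$ has no isolated vertices, as the proof in~\cite{CFLRVW} assumes
for the grid size, then $n\le2m$.  So the bound
$r\times O(m^2)\times O(m^2)$ stated there follows.

\begin{proof}
  Among the partitions into $r$ classes that induce planar graphs, take
  one that minimizes $\sum_i in_i$.  Then $n_1\ge\dots\ge n_r$, which
  gives $in_i\le n$.  Moreover, every vertex has a neighbor in each
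  earlier class, as we could otherwise move it there.  Hence
  $\sum_i in_i\le n+m$.

  By Schnyder's theorem~\cite{Schnyder}, a planar graph on $N$ vertices
  has a drawing with vertices in $\{0,\dots,N-1\}^2$.  To such a
  drawing of $G[V_i]$ we apply the invertible linear map
  \[
    (a,b)\mapsto(x,\,ix+a),\qquad\text{where } x=3n_ia+b.
  \]
  If $(a,b)$ is the difference of two distinct vertices, then
  $|b|<n_i$ and hence $|x|>2|a|$.  So the slope $i+a/x$ of its image is
  in~$J_i$.  After moving the leftmost vertex to the origin, we can
  apply Lemma~\ref{lem:stack} with $w_i=3n_i^2$.  The grid size follows
  from $\sum_i in_i^2\le n^2$ and $\sum_i i^2n_i^2\le n(n+m)$.  \qed
\end{proof}

\section{Conclusion and Open Problems}

Sliding a triangle along a grid path separates $\rho^1_2$
from~$\rho^1_3$, but we do not know whether the resulting gap is the
largest possible.  In a graph of minimum degree~3, every vertex is an
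intersection point of covering lines, so
$\rho^1_3(G)=\Omega(\sqrt n)$; see~\cite{CFLRVW}.

\begin{problem}
  Is there an infinite family of planar graphs with
  $\rho^1_2(G)=\Omega(n)$ and $\rho^1_3(G)=o(n^{2/3})$?
\end{problem}

\appendix

\section{Stacking Plane Drawings: Proof of Lemma~\ref{lem:stack}}
\label{app:stack}

A plane meets the moment curve in at most three points, by Rolle's
theorem.  The following proof is a discrete version of this argument.

\begin{proof}
  A \emph{transversal} is a sequence $u_1,\dots,u_r$ of placed vertices
  with $u_i\in V_i$.  We claim that, for every transversal and every
  $i$ with $1<i<r$,
  \begin{equation}\label{eq:second}
    u_{i-1}-2u_i+u_{i+1}=(X,Y,0)
    \qquad\text{with } X>0 \text{ and } Y/X\in J_i .
  \end{equation}
  Let $(x_h,y_h)$ be the position of $u_h$ in~$\delta_h$.  As the
  origin is a vertex of~$\delta_h$, we have $|y_h-hx_h|\le x_h/2$.  The
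  translations satisfy $t_{i-1}-2t_i+t_{i+1}=d_i\cdot(1,i)$.  Therefore,
  \begin{align*}
    X&=d_i+x_{i-1}-2x_i+x_{i+1}>3x_{i-1}+2x_i+3x_{i+1}\ge0,\\
    |Y-iX|&\le|y_{i-1}-ix_{i-1}|+2|y_i-ix_i|+|y_{i+1}-ix_{i+1}|\\
          &\le\tfrac32x_{i-1}+x_i+\tfrac32x_{i+1}<X/2 ,
  \end{align*}
  which proves~\eqref{eq:second}.

  In particular, the $x$-coordinates of every transversal form a
  strictly convex sequence.  Hence an edge that passes through the
  plane $z=i$ does so at a larger $x$-coordinate than that of any
  vertex of~$V_i$, and it misses the drawing in that plane.  It follows
  that no horizontal edge is crossed and that no edge has a vertex in
  its interior.  The latter also rules out overlaps of adjacent edges.

  Suppose now that two non-horizontal edges with four distinct
  endpoints share an interior point.  They lie in a non-horizontal
  plane $f=0$.  We can take either $f=y-\sigma x+\alpha z+\beta$, in
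  which case we let $c$ be the integer with $\sigma\in J_c$, or
  $f=x+\alpha z+\beta$, in which case we let $c=0$.  By the condition
  on slopes, a class $V_i$ with $i\ne c$ has at most one vertex in this
  plane.  By~\eqref{eq:second}, for every transversal, the second
  difference of the sequence $f(u_i)$ is negative at $i<c$ and positive
  at $i>c$.  So this sequence is strictly concave in the range $i\le c$
  and strictly convex in the range $i\ge c$.  It has at most two zeros
  in each range.  There are two cases.
  \begin{itemize}
  \item The four endpoints lie in different classes.  Extend them to a
    transversal.  Then two of them have indices below~$c$, and two have
    indices above~$c$.  Concavity gives $f(u_c)<0$, whereas convexity
    gives $f(u_c)>0$.
  \item Two endpoints lie in the same class, which must be~$V_c$.  They
    belong to different edges.  Since the edges share an interior
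    point, the other two endpoints are on the same side of the plane
    $z=c$, and they lie in different classes.  Thus some transversal
    has three zeros in one range.
  \end{itemize}
  Both cases are impossible, so we have a drawing of~$G$.

  Finally, all coordinates are non-negative integers, and a vertex
  of~$V_i$ satisfies
  \[
    x<w_i+\sum_{i<j<r}(j-i)d_j
    \qquad\text{and}\qquad
    y<(i+1)w_i+\sum_{i<j<r}j(j-i)d_j .
  \]
  In the first bound, the coefficient of $w_h$ is $0$ for $h<i$, at
  most~$3$ for $h=i$, and at most $8(h-i)$ for $h>i$.  So it never
  exceeds $4(2h-1)$.  In the second bound, the coefficient is at most
  $h+1$ times as large, because $w_h$ occurs in~$d_j$ only if
  $j\le h+1$.  \qed
\end{proof}

\end{document}
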